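\documentclass[a4paper,12pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hb}{\overline{\mathbb{H}}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\sz}[1]{\left| \vec{#1} \right|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Zeros of multiple orthogonal polynomials with hypergeometric moment generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ${}_{q+1}F_p$-polynomials that arise as type~II multiple orthogonal polynomials for weights with hypergeometric moment generating functions. Lima and Wolfs found their asymptotic zero distribution for $p\geq q$, under inequalities on the parameters that make the zeros real. We determine it for all $p,q$ and all complex parameters, obtain strong asymptotics, and show that every zero approaches the support. In the Bessel-like setting $p<q$, the support consists of a curve in the complex plane and, if $p\geq1$, a real segment. The curve is closed exactly when $q-p\geq4$ or $(p,q)=(0,3)$. Finally, we let the parameters grow linearly with the degree. For all non-degenerate real slopes, we prove that an asymptotic zero distribution exists if the parameters are fixed modulo the integers, and also for almost every choice of constant terms.
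\end{abstract}

\section{Introduction}

Given weights $(w_1,\dots,w_r)$ on a set $\Lambda\subset\C$ and a multi-index $\vec n\in\Z_{\geq0}^r$ of size $N=\sz{n}=n_1+\dots+n_r$, a type~II multiple orthogonal polynomial is a non-zero polynomial $P_{\vec n}$ with $\deg P_{\vec n}\leq N$ and
$$\int_\Lambda P_{\vec n}(x)x^kw_j(x)\,dx=0,\quad 0\leq k<n_j,\quad 1\leq j\leq r.$$
It is the common denominator of the associated Hermite--Pad\'e approximants, so its zeros locate their poles (see \cite[Chapter 23]{Ismail}).
\medbreak

Our subject is the family built on the moments $\Gamma(k+\vec a+1)/\Gamma(k+\vec b+1)$, where $\vec a$ has $p$ components, $\vec b$ has $q$ components, and $\Gamma(\vec s)=\prod_j\Gamma(s_j)$. There are $r=\max\{p,q\}\geq1$ weights, and one speaks of the Jacobi-like ($p=q$), Laguerre-like ($p>q$) and Bessel-like ($p<q$) setting. Let $\mathcal N^r$ be the set of multi-indices near the diagonal, i.e. with all $|n_i-n_j|\leq1$. The type~II polynomials are
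\begin{equation}\label{P}
P_{\vec n}(x)={}_{q+1}F_p\left(\begin{array}{c}-N,\ b_1+n_1+1,\dots,b_q+n_q+1\\ \vec a+1\end{array};x\right).
\end{equation}
This is due to Lima \cite{Lima} on the step-line, and to Wolfs \cite{Wolfs} for $\vec n\in\mathcal N^r$ (with $n_{q+1}\geq\dots\geq n_p$ if $p>q$). We take \eqref{P} as the definition for all $\vec n\in\mathcal N^r$, $\vec a\in(\C\setminus\Z_{<0})^p$ and $\vec b\in\C^q$.

Suppose that $p\geq q$, that the parameters lie in $(-1,\infty)$, and that
\begin{equation}\label{ineq}
b_j>a_i\ \text{ for } i\leq j,\qquad b_j>a_i-1\ \text{ for } i>j.
\end{equation}
On the step-line the zeros are then positive \cite{Lima}, and Wolfs \cite[Theorems 2.17 and 3.14]{Wolfs} expressed their scaled asymptotic distribution as a free multiplicative convolution. For $p=q$ the limit had been found in \cite{Lima}, building on \cite{NVA}. Oscillatory asymptotics are known for $q=0$ \cite{Neuschel} and for related ${}_2F_p$-polynomials \cite{NS}. The Bessel-like setting was left open in \cite[Section 4.3]{Wolfs}. Its simplest case, $(p,q)=(0,1)$, is that of the Bessel polynomials, whose zeros are classical \cite{SV,BSV}.

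The more recent methods based on asymptotics of the coefficients \cite{JKM,VA} require real zeros. The finite free convolution does apply to complex zeros \cite{MMP}, but it gives the moments of a limit, and these do not determine a measure in the plane. Similarly, the differential equation constrains the limits of subsequences \cite{BBS,AB} without deciding which curves carry the zeros.
\medbreak

We will solve the problem for every $(p,q)$, without conditions such as \eqref{ineq}. It is convenient to include a reflection in the scaling and to work with
$$Q_{\vec n}(z)=P_{\vec n}(-N^{p-q}z).$$
We will show that all zeros of $Q_{\vec n}$ approach a compact set $\Sigma$ that depends only on $(p,q)$, find their asymptotic density on $\Sigma$, and give the strong asymptotics of $Q_{\vec n}$ off $\Sigma$ (Theorems \ref{JL} and \ref{Bessel}). In terms of a point $z_-<0$, there are three shapes.
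\begin{itemize}
\item[i)] If $p\geq q$, then $\Sigma=[z_-,0]$.
\item[ii)] If $1\leq q-p\leq3$ and $(p,q)\neq(0,3)$, then $\Sigma$ consists of an arc through $z_-$ with explicit non-real endpoints and, if $p\geq1$, the segment $[z_-,0]$.
\item[iii)] Otherwise, $\Sigma$ consists of a closed curve through $z_-$ that surrounds the origin and, if $p\geq1$, the segment $[z_-,0]$.
\end{itemize}
To our knowledge, ii) and iii) are new for all $(p,q)\neq(0,1)$.

We start from a variant of the contour integral in \cite[Corollaries 2.14 and 3.12]{Wolfs}. The difficulty is to decide which saddle points contribute. In Section 2 we select them by a minimax principle, using the mountain pass deformation of Ambrosetti and Rabinowitz \cite{AR}. A topological selection of saddle points was used for derivatives of powers of a polynomial in \cite{BHS,HS}. The shape of $\Sigma$ is derived in Sections 3 and 4.
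\medbreak

In Section 5 all parameters may grow linearly with $N$. A limit then need not exist \cite{KM}. We will prove that it does exist, for all real slopes satisfying a non-degeneracy condition, if the parameters are fixed modulo $\Z$ or have generic constant terms (Theorem \ref{Var}). The tools there are the contiguous relations and Poincar\'e's argument for difference equations \cite{Poincare}.

\section{Saddle point analysis}

\subsection{Integral representation}

In Sections 2--4, the parameters $\vec a\in(\C\setminus\Z_{<0})^p$ and $\vec b\in\C^q$ are fixed and $N\to\infty$ along $\mathcal N^r$. We write $d=q-p$ and $\beta=1/r$, and $\HH$ is the open upper half-plane. The results will be phrased in terms of
\begin{gather*}
R(u)=\frac{u^{p+1}}{(1-u)(u+\beta)^q},\qquad T(u)=rd\,u^2+(r-p-rd)u+p+1,\\
H(u)=q\beta\log|1+ru|-\log|1-u|-d\Re u
\end{gather*}
and
\begin{equation}\label{Psi}
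\Psi_{\vec n}(u)=\frac{\Gamma(\vec a+1)}{(2\pi)^{p/2}}\,\frac{(1+ru)^{\tau+1/2}}{(Nu)^{\sigma}\sqrt{T(u)}}\,\frac{e^{-Ndu}}{(1-u)^N},
\end{equation}
where $\sigma=\sum_{i=1}^p(a_i+\frac12)$ and $\tau=\sum_{j=1}^q(b_j+n_j+\frac12)$. Powers and logarithms are principal, except that the sign of $\sqrt T$ will be specified later. Note that $N^{-1}\log|\Psi_{\vec n}|\to H$.

On $\C\setminus((-\infty,0]\cup[1,\infty))$ we define
\begin{align*}
L(u)&=(p+1)\log u-\log(1-u)-q\log(u+\beta),\\
g(u)&=-(p+1)u\log u-(1-u)\log(1-u)+q(u+\beta)\log(u+\beta)-q\beta\log\beta-du.
\end{align*}
On the cuts we use the boundary values from $\HH$. The function $\Re g$ extends continuously to $\C$, and
$$e^L=R,\qquad g'=-L,\qquad \Re(g+uL)=H,\qquad L'(u)=\frac{T(u)}{u(1-u)(1+ru)}.$$
Hence, if $v(z)$ is a local analytic solution of $R(v)=z$ and $z=e^{s+i\theta}$, then
\begin{equation}\label{grad}
\partial_sH(v)=\Re v,\qquad \partial_\theta H(v)=-\Im v.
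\end{equation}

We have $Q_{\vec n}(z)=\sum_{k=0}^Nc(k)z^k$, where, with $B_j=b_j+n_j+1$,
$$c(t)=\frac{N!\,N^{-dt}}{\Gamma(t+1)\Gamma(N-t+1)}\,\frac{\Gamma(t+\vec B)}{\Gamma(\vec B)}\,\frac{\Gamma(\vec a+1)}{\Gamma(t+\vec a+1)}.$$
By Stirling's formula, locally uniformly in the domain of $g$,
\begin{equation}\label{Stirling}
c(Nu)=\frac{\Gamma(\vec a+1)}{(2\pi)^{p/2}}\,\frac{(1+ru)^{\tau-Nq\beta}}{(Nu)^\sigma}\,\frac{e^{Ng(u)}}{\sqrt{2\pi Nu(1-u)}}\,(1+\BO(1/N)).
\end{equation}
The exponent $\tau-Nq\beta$ takes only finitely many values. The standard estimate $|1/\Gamma(t+a)|\leq C(1+|t|)^Ce^{\Re(t-t\log t)}$, valid for all $t\in\C$, also gives
\begin{equation}\label{bound}
|c(Nu)|\leq N^Ce^{N\Re g(u)}\quad\text{on compact subsets of }\C\setminus(-\infty,-\beta].
\end{equation}

We call a piecewise smooth path \emph{proper} if it runs from a point of $(-\beta,0)$ to a point of $(1,\infty)$ and otherwise lies in $\HH$.

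\begin{lem}\label{IR}
Let $\gamma$ be a proper path, $\bar\gamma$ its mirror image, and $F_\pm(u)=c(Nu)/(1-e^{\pm2\pi iNu})$. For large $N$,
\begin{equation}\label{int}
Q_{\vec n}(e^\zeta)=N\int_\gamma F_+(u)e^{N\zeta u}\,du+N\int_{\bar\gamma}F_-(u)e^{N(\zeta-2\pi i)u}\,du.
\end{equation}
The bound \eqref{bound} holds for $F_+$ on $\gamma$ and for $F_-$ on $\bar\gamma$. Formula \eqref{Stirling} holds for $F_+$ in $\HH$ and for $F_-$ in the lower half-plane. For $F_+$ it remains valid when continued analytically across $(1,\infty)$ and, if $p=0$, across $(-\beta,0)$.
\end{lem}
\begin{proof}
The right-hand side of \eqref{int} is the integral of $c(t)e^{\zeta t}/(e^{2\pi it}-1)$ over a closed contour that winds once around $[0,N]$ and not around the poles of $c$. The only poles that contribute are $0,\dots,N$, since $c$ vanishes at the other integers on or inside the contour. This proves \eqref{int}.

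The denominators are bounded away from zero outside the disks $|t-k|<1/4$, $k\in\Z$. On the disks that meet the contour the integrand is analytic and $N\Re g(t/N)$ varies by $\BO(1)$, so the bound follows from the maximum principle. In the respective half-planes the denominators tend to $1$ exponentially fast. Finally, the reflection formula gives
$$\frac1{\Gamma(N-t+1)(1-e^{2\pi it})}=\frac{(-1)^{N+1}}{2\pi i}\,\Gamma(t-N)e^{-\pi it},$$
so Stirling's formula applies to $F_+$ near $(1,\infty)$. If $p=0$, we treat $1/\Gamma(t+1)$ in the same way near $(-\beta,0)$.
\end{proof}

\subsection{Saddle points}

Let $z=e^\zeta\in\Hb\setminus\{0\}$ with $\zeta=s+i\theta$ and $0\leq\theta\leq\pi$. The size of the first integrand in \eqref{int} is governed by the height $h(u)=\Re(g(u)+\zeta u)$. With $u=\xi+i\eta$, we have
\begin{equation}\label{dh}
h_\xi=\log|z/R(u)|,\qquad h_\eta=\Im L(u)-\theta.
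\end{equation}
On the real line, $\Im L$ takes the following values:
\begin{equation}\label{table}
\begin{array}{c|cccc}
u&(-\infty,-\beta)&(-\beta,0)&(0,1)&(1,\infty)\\ \hline
\Im L(u)&(1-d)\pi&(p+1)\pi&0&\pi
\end{array}
\end{equation}

\begin{defi}
Let $\mathcal D=\{u\in\HH\mid 0<\Im L(u)<\pi\}$. A \emph{saddle} of $z$ is a point $v\in\overline{\mathcal D}$ with $R(v)=z$.
\end{defi}

A saddle satisfies $L(v)=\zeta$, and thus $h(v)=H(v)$. Conversely, every solution of $L(v)=\zeta$ in $\HH$ is a saddle, and a real solution with $R'(v)\neq0$ is a saddle if and only if $R'(v)>0$. Although $R$ has degree $r+1$, there are never more than two saddles.

\begin{lem}\label{degree}
The map $R:\mathcal D\to\HH$ is a branched covering of degree $1$ if $p\geq q$, and of degree $2$ if $p<q$. A real $z\neq0$ has at most that many saddles. As $z\to0$, one saddle tends to $0$ and, if $p<q$, the other tends to $\infty$.
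\end{lem}
\begin{proof}
The set $R^{-1}(\HH)$ does not meet $\R\cup\{\infty\}$, and $\Im L$ avoids $\pi\Z$ on it. So $\mathcal D$ is a union of its components, and the map is a branched covering. We count the preimages of $z=i\varepsilon$ as $\varepsilon\to0$. The equation $R(u)=z$ has $p+1$ roots near $0$, where $\Im L=(p+1)\arg u+o(1)$. Exactly one of them lies in $\mathcal D$. If $p<q$, there are $d$ further roots near $\infty$, where $\Im L=\pi-d\arg u+o(1)$ in $\HH$. Again exactly one lies in $\mathcal D$. Finally, close to each saddle of a real $z$ there is a saddle of every nearby point of $\HH$.
\end{proof}

\begin{lem}\label{crit}
\begin{itemize}
\item[i)] Let $p\geq q$. Then $R$ increases from $0$ to $\infty$ on $(0,1)$, and from $-\infty$ to $z_-:=R(u_c)<0$ on $(1,u_c)$, where
$$u_c=\frac12+\sqrt{\frac14+\frac{p+1}{p(p-q)}}.$$
For $p=q$ this means $u_c=\infty$ and $z_-=-1$.
\item[ii)] Let $p<q$. Then $R$ increases from $-\infty$ to $0$ on $(1,\infty)$. If $d\geq4$, then $T$ has two roots $t_1<t_2$ in $(0,1)$. If $d\leq3$, its only root in $\Hb$ is
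\begin{equation}\label{uc}
u_c=\frac{q-1}{2q}+\frac{i}{2q}\sqrt{(q+1)\Big(\frac{4q}{d}-q-1\Big)}.
\end{equation}
Put $z_c=R(u_c)$ in that case. If $(p,q)=(0,3)$, then $u_c=1/3$ and $z_c=27/16$. Otherwise $u_c\in\mathcal D$ and $z_c\in\HH$.
\end{itemize}
\end{lem}
\begin{proof}
For $p\geq q$ we have $T(u)=p(p-q)u(1-u)+p+1$, which gives i). For $p<q$ we have $T(u)=du(qu-q+1)+p+1$. This is positive on $\R\setminus(0,1)$ and has discriminant $d(q+1)(d(q+1)-4q)$. The discriminant is positive for $d\geq4$, zero for $(p,q)=(0,3)$ and negative otherwise.

It remains to show that $u_c\in\mathcal D$ in the last case. If not, the covering in Lemma~\ref{degree} is unbranched, so it has an inverse branch $v$ on $\HH$ with $v(\infty)=1$. Since $R'>0$ on $(0,1)$ and on $(1,\infty)$, the boundary values of $v$ on the positive and negative axis run through these two intervals. They tend to $0$ and $\infty$, respectively, as $z\to0$. So $|v(z)|=1$ at points $z$ arbitrarily close to $0$. But $|R|$ is bounded below on the unit circle.
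\end{proof}

We define the exceptional set $\mathcal E$ as $[z_-,0]$ if $p\geq q$, as $\{0,z_c\}$ if $1\leq d\leq3$, and as $\{0\}$ if $d\geq4$. Put $I_+=[1,\infty)$, and put $I_-=[-\beta,0]$ if $p<q$ and $I_-=(-\infty,0]$ if $p\geq q$. By \eqref{table}, $\Im L\geq\pi$ on $I=I_-\cup I_+$ and $\Im L\leq0$ on $\R\setminus I$. Let
$$V(z)=\inf_\gamma\max_{u\in\gamma}h(u)\quad(0<\theta\leq\pi),\qquad V(z)=\max_{u\in[0,1]}h(u)\quad(\theta=0),$$
where the infimum is over all paths in $\Hb$ from $I_-$ to $I_+$.

\begin{lem}\label{pass}
Let $z\in\Hb\setminus\mathcal E$ and $\theta>0$. There is a proper path on which $h<V(z)$, except at a non-empty set of saddles, where $h=V(z)$ and $L'\neq0$. The path visits each of these saddles once. It crosses the non-real ones along the curve of steepest descent, and it starts or ends at the real ones along that curve.
\end{lem}
\begin{proof}
Write $V=V(z)$. If $p\geq q$, then the concavity of $\arctan$ gives
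\begin{equation}\label{axis}
\Im L(i\eta)\geq\frac\pi2+\arctan\eta+p\arctan\frac1{p\eta}\geq\pi,\quad\eta>0.
\end{equation}
So $h$ is non-decreasing along the positive imaginary axis, and $V\geq h(0)=0$. If $p<q$, then $V\geq\min_{I_-}h$. Thus $V$ is finite.
\smallbreak

We first construct a flow that lowers $h$. Let $\chi(t)=\max\{-1,\min\{t,1\}\}$ and $\omega(u)=\min\{1,\operatorname{dist}(u,I)\}$, and consider the vector field
$$X=-\chi(h_\xi)-i\,\omega\,\chi(h_\eta).$$
The finite zeros and poles of $R$ lie in $I$. Near them, $\Re X$ is constant and $\omega|\nabla h_\eta|$ is bounded, so $X$ is locally Lipschitz on $\Hb$. By \eqref{dh} and \eqref{table}, $X$ is horizontal on $I$, points into $I$ at the endpoints of $I$, and points into $\HH$ on $\R\setminus I$. Its forward flow therefore preserves $\Hb$, $I_-$ and $I_+$. The speed is less than $2$, and $h$ decreases at the rate
$$\varrho=h_\xi\,\chi(h_\xi)+\omega\,h_\eta\,\chi(h_\eta).$$
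This rate vanishes only at finitely many rest points: the saddles in $\HH$, and the points of $I$ where $|R|=|z|$.

Let $W$ be a union of small, pairwise disjoint, closed neighbourhoods in $\Hb$ of the rest points. For large $|u|$, the quantity $|h_\xi|$ is bounded away from zero unless $p=q$ and $|z|=1$. In that case $z\neq-1$, so $h_\eta\to\pi-\theta>0$ as $u\to\infty$. We then add to $W$ the two half-strips $\{\pm\xi\geq M,\ 0\leq\eta\leq1\}$, with $M$ large. In all cases, for every sufficiently small $\delta>0$ we have $\varrho\geq\delta$ within distance $\delta$ of $\Hb\setminus W$.

Take a path from $I_-$ to $I_+$ on which $h<V+\delta^2/2$, and let it flow for time $\delta/2$. On the new path, $h<V$ at every point outside the relative interior of $W$. With the neighbourhoods and then $\delta$ chosen small, the path avoids the pieces of $W$ around rest points with $h>V$, and $h<V$ on the pieces around rest points with $h<V$.
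\smallbreak

We now modify the path in the other pieces. Suppose that it meets one that is attached to $I_+$. Stop it at the first such point, where $h<V$, and finish it inside that piece as follows.
\begin{itemize}
\item If $h_\eta>0$ at the rest point, take the piece to be a rectangle on which $h_\eta>0$, and descend vertically to $I_+$. Do the same in a half-strip.
\item Otherwise $\theta=\pi$ and the rest point $v$ satisfies $L(v)=\zeta$. By \eqref{table}, Lemma~\ref{crit} and $z\notin\mathcal E$, we have $L'(v)\neq0$. The even extension of $h$ is harmonic near $v$, with $h_{\xi\xi}(v)=-L'(v)$. If $L'(v)>0$, both sectors of $\{h<V\}$ at $v$ meet the real line, so we reach $I_+$ inside $\{h<V\}$. If $L'(v)<0$, then $v$ is a saddle and there is one such sector in $\HH$. We move through it to $v$, ending along the curve of steepest descent.
\end{itemize}
The pieces attached to $I_-$ are treated in the same way, using the last point in such a piece.

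At a saddle $v\in\HH$ of height $V$ we have $L'(v)\neq0$, so we can choose its piece such that $\{h<V\}$ consists of two sectors in it. Consider the first and the last point of the path in this piece. If they lie in the same sector, join them inside it. If not, join them through $v$ along the curve of steepest descent.

If $p\geq q$, there is no saddle on the imaginary axis. This follows from \eqref{axis} if $\theta<\pi$, and for $\theta=\pi$ the only saddle lies in $(1,u_c)$. We then replace the part of the path before its last intersection with this axis by a vertical segment from $0$. On that segment $h<V$.

The path now runs from $[-\beta,0]$ to $I_+$, and $h<V$ on it except at saddles. By the definition of $V$ it contains at least one saddle of height $V$. A small perturbation inside the relatively open set $\{h<V\}$ makes it proper.
\end{proof}

\subsection{Local asymptotics}

\begin{prop}\label{local}
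Let $z_0\in\Hb\setminus\mathcal E$. There are a disk $\Omega$ around $z_0$ and a non-empty set $J(z_0)$ of analytic solutions $v$ of $R(v)=z$ on $\Omega$, both independent of $\vec a,\vec b$, with the following properties.
\begin{itemize}
\item[i)] The values $v(z_0)$ are distinct saddles of $z_0$ with $H(v(z_0))=V(z_0)$. If $z_0>0$, they are the points at which $h$ attains its maximum over $[0,1]$.
\item[ii)] Let $J^*(z_0)$ consist of $J(z_0)$ and, if $z_0<0$, the functions $\overline{v(\bar z)}$ with $v\in J(z_0)$ and $v(z_0)\notin\R$. For suitable signs of the square roots, uniformly on $\Omega$,
$$Q_{\vec n}(z)=\sum_{v\in J^*(z_0)}\Psi_{\vec n}(v(z))\,(1+\BO(1/N)).$$
\item[iii)] $V(z)=\max_{v\in J(z_0)}H(v(z))$ on $\Omega\cap\Hb$. In particular, $V$ is continuous on $\Hb\setminus\mathcal E$.
\end{itemize}
\end{prop}
\begin{proof}
Let $h$ and $\theta$ belong to $z_0$. Suppose first that $\theta>0$, and use the path of Lemma~\ref{pass} in \eqref{int}. Let $J(z_0)$ consist of the continuations of the saddles of height $V(z_0)$ on this path. For $z$ close to $z_0$, Lemma \ref{IR} shows that the parts of $\gamma$ away from these saddles contribute exponentially less than $e^{NV(z_0)}$. Near a non-real saddle we apply the saddle point method, which is uniform in $z$ because $L'\neq0$. By \eqref{Stirling}, the contribution is
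$$\pm N\,c(Nv)\,e^{N\zeta v}\sqrt{\frac{2\pi}{NL'(v)}}\,(1+\BO(1/N))=\pm\Psi_{\vec n}(v)\,(1+\BO(1/N)).$$
At the mirror image of $u\in\gamma$, the second integrand in \eqref{int} has height $h(u)-2(\pi-\theta)\eta$. It is therefore negligible if $\theta<\pi$. If $\theta=\pi$, it supplies the conjugate saddles. A real saddle lies in $(1,\infty)$ or, if $p=0$, in $(-\beta,0)$. At such a point the two paths join to one curve of steepest descent, as $F_-(u)e^{-2\pi iNu}=-F_+(u)$. The last part of Lemma \ref{IR} then gives a single term of the same form.

Now let $z_0>0$. By \eqref{dh}, the maximizers of $h$ on $[0,1]$ lie in $(0,1)$. They are non-degenerate, since a degenerate maximum would be a double root of $T$, and $z_0\notin\mathcal E$. Let $\gamma$ consist of the three upper sides of the rectangle $[-\varepsilon,1+\varepsilon]\times[0,\varepsilon]$. Since $h_\eta=0$ on $(0,1)$, we have $h\leq V(z_0)+\BO(\varepsilon^2)$ on the part of $\gamma$ above a fixed neighbourhood of the maximizers. On the rest of $\gamma$ we have $h<V(z_0)$ if $\varepsilon$ is small. Hence $h-2\pi\eta<V(z_0)$ on $\gamma$ for small $\varepsilon$. Write $F_+=c(Nu)+e^{2\pi iNu}F_+$. Up to negligible terms, \eqref{int} then reduces to $N\int_\gamma c(Nu)e^{N\zeta u}du$. We move this integral to $[-\varepsilon,1+\varepsilon]$ and apply the saddle point method at the maximizers. This proves i) and ii), with $\sqrt T>0$ for $z>0$.

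By \eqref{grad}, the functions $H(v)$ with $v\in J^*(z_0)$ have distinct gradients. So ii) implies that $N^{-1}\log|Q_{\vec n}|$ converges to their maximum on a dense open subset of $\Omega$. The same argument applies around any $z_1\in\Omega\cap\Hb$, and yields a continuous function with value $V(z_1)$ at $z_1$. Hence this maximum equals $V$ on $\Omega\cap\Hb$. For $z_0<0$, the two terms from a conjugate pair agree on the real line, and \eqref{grad} shows that the one from $J(z_0)$ is larger in $\HH$. This proves iii).
\end{proof}

We extend $V$ by $V(\bar z)=V(z)$. Let $K$ be the union of $\mathcal E$, the set where $J^*(z)$ has more than one element, and their mirror images.

\begin{cor}\label{zeros}
The set $K$ is compact and has area zero. On $\C\setminus K$ there is an analytic solution $u(z)$ of $R(u)=z$, with $u(\infty)=1$ and $H(u)=V$, such that locally uniformly
\begin{equation}\label{strong}
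Q_{\vec n}(z)=\Psi_{\vec n}(u(z))\,(1+\BO(1/N)).
\end{equation}
Here $\sqrt{T(u(z))}$ is analytic, and positive for $z>0$. Every neighbourhood of $K$ contains all zeros of $Q_{\vec n}$ for large $N$, and their asymptotic distribution is $\mu=\frac1{2\pi}\Delta V$.
\end{cor}
\begin{proof}
Outside $\mathcal E$ and its mirror image, $K$ is the set of points near which $V$ is not harmonic. So $K$ is closed, and by \eqref{grad} it has area zero.

For large $|z|$, the set $J^*(z)$ consists only of the solution near $1$. If $p\geq q$, this is the only saddle. If $p<q$, the other one is near $-\beta$, where $H\to-\infty$, whereas $V(z)\geq\log|z|+\min_{I_+}\Re g$. Thus $K$ is bounded.

Formula \eqref{strong} is Proposition \ref{local} ii). In the lower half-plane we apply it to $\overline{Q_{\vec n}(\bar z)}$, which is the polynomial with conjugate parameters. The local solutions fit together by \eqref{grad}, and then so do the signs of the square roots.

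By \eqref{strong}, a compact subset of $\C\setminus K$ eventually contains no zeros. On a large circle $\Psi_{\vec n}(u(z))$ has winding number $N$, so all $N$ zeros lie inside it. Every weak limit of the normalized zero counting measures is therefore a probability measure $\mu$ on $K$ such that $\int\log|z-w|\,d\mu(w)-V(z)$ is constant off $K$, hence almost everywhere. This determines $\mu$.
\end{proof}

\section{Jacobi- and Laguerre-like setting}

With a single saddle, no further work is needed to locate $K$. We obtain \cite[Theorems 2.17 and 3.14]{Wolfs} without the conditions \eqref{ineq}, even though the zeros need no longer be real.

\begin{thm}\label{JL}
Let $p\geq q$, $\vec a\in(\C\setminus\Z_{<0})^p$ and $\vec b\in\C^q$. Put $\Sigma=[z_-,0]$, with $z_-$ from Lemma \ref{crit}. As $N\to\infty$ along $\mathcal N^p$, formula \eqref{strong} holds locally uniformly on $\C\setminus\Sigma$, and every neighbourhood of $\Sigma$ eventually contains all zeros of $Q_{\vec n}$. The asymptotic zero distribution of $P_{\vec n}(N^{p-q}x)$ has support $[0,-z_-]$ and $S$-transform
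$$\Big(1+\frac1{p(w+1)}\Big)^q\,\frac1{(w+1)^{p-q}}.$$
\end{thm}
\begin{proof}
Every $z\in\Hb\setminus\mathcal E$ has one saddle, and it is real if $z$ is real. So $K=\Sigma$ and Corollary \ref{zeros} applies. By \eqref{grad}, the Stieltjes transform of $\mu$ is $u(z)/z$. At real points with $\Im L=\pi$ we have $|R|\geq|z_-|$, so the saddle of a point $z\in(z_-,0)$ is not real. The density $\Im u(z+i0)/(\pi|z|)$ is therefore positive there. With $x=-z$ and $w=u-1$, the $S$-transform equals $(w+1)/(wx)$, and $x=-R(w+1)$ gives the formula.
\end{proof}

The factors in this $S$-transform are those of the free convolution found in \cite{Wolfs}: there are $q$ factors of Jacobi type and $p-q$ Marchenko--Pastur factors.

\section{Bessel-like setting}

Let $p<q$. There are now two saddles, and we have to find the points at which both contribute. We will do this on the real line and near the origin. The maximum principle then determines the rest.

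\subsection{The real line and the origin}

\begin{lem}\label{neg}
Every $z<0$ has two saddles, $v_1\in(1,\infty)$ and $v_2$ with $\Re v_2<1$. The saddle $v_2$ is real if and only if $p=0$. The difference $H(v_1)-H(v_2)$ is strictly increasing in $|z|$ and vanishes at exactly one point $z_-<0$.
\end{lem}
\begin{proof}
By Lemma \ref{crit}, no root of $T$ in $\Hb$ is mapped to the negative axis. So $z$ has two distinct saddles, exactly one of which lies in $(1,\infty)$. By \eqref{table}, the other one can only be real if $p=0$, and in that case $R$ increases from $-\infty$ to $0$ on $(-\beta,0)$.

Let $u\in\HH$ with $\Re u\geq1$. The function $\xi\mapsto\arg(\xi+i\eta)$ is convex for $\xi\geq0$, and $(q+1)u=(u-1)+q(u+\beta)$. Hence
$$\Im L(u)-\pi=(p+1)\arg u-\arg(u-1)-q\arg(u+\beta)\leq-d\arg u<0.$$
This proves $\Re v_2<1$, and the monotonicity follows from \eqref{grad}. As $z\to0$ we have $(v_1,v_2)\to(+\infty,0)$, and as $z\to-\infty$ we have $(v_1,v_2)\to(1,-\beta)$. So the difference runs from $-\infty$ to $+\infty$.
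\end{proof}

\begin{lem}\label{pos}
If $d\leq3$, then $J(z)$ has one element for every $z\in(0,\infty)\setminus\mathcal E$. If $d\geq4$, there is exactly one exception $z_+>0$. It is determined by
$$R(v_1)=R(v_2)=z_+,\qquad H(v_1)=H(v_2),\qquad 0<v_2<t_1<t_2<v_1<1.$$
\end{lem}
\begin{proof}
We have to count the maximizers of $h$ on $[0,1]$, where $h_\xi=\log(z/R)$. If $d\leq3$, then $R$ is increasing and there is only one. If $d\geq4$, then $R$ decreases on $(t_1,t_2)$ and increases elsewhere on $(0,1)$. So $h$ has two local maxima $v_2<v_1$ exactly when $R(t_2)<z<R(t_1)$. On this interval $H(v_1)-H(v_2)$ is strictly increasing by \eqref{grad}. It is negative at the left end and positive at the right end, because there one local maximum merges with the local minimum.
\end{proof}

\begin{lem}\label{origin}
For small $z\in\Hb\setminus\{0\}$, the set $J(z)$ consists only of the saddle near $0$.
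\end{lem}
\begin{proof}
Let $v_0$ and $v_\infty$ be the saddles near $0$ and $\infty$, and put
$$f=V-H(v_0),\qquad G=H(v_\infty)-H(v_0).$$
The function $f$ is continuous and equals $0$ or $G$ at every point. We have $\min_{I_-}h\leq V\leq\max_{[0,1]}h$, and both bounds tend to $0$ as $z\to0$. So $f\to0$. For small real $z$ we have $f=0$: if $z>0$, this follows from Proposition \ref{local} i), and if $z<0$, it follows from $G\to-\infty$.

Suppose that $f(z_1)\neq0$ for some very small $z_1\in\HH$. In the $\zeta$-plane, follow the gradient line of $|G|$ from $\log z_1$ with unit speed for time $1$. Along this line $|G|$ increases at the rate $|v_\infty-v_0|\geq1$. By continuity, $f=G\neq0$ on it, so it cannot reach $\theta=0$ or $\theta=\pi$. It ends at a point $z$ with $|z|\leq e|z_1|$ and $|f(z)|\geq1$, which contradicts $f\to0$.

Thus $V=H(v_0)$ near the origin. By \eqref{grad} and Proposition \ref{local} iii), this excludes $v_\infty\in J(z)$ for $z\in\HH$. For real $z$ it was excluded above.
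\end{proof}

\subsection{Asymptotic zero distribution}

For $z\in\HH$ we denote the two saddles, in either order, by $v_1(z)$ and $v_2(z)$.

\begin{thm}\label{Bessel}
Let $p<q$. The level set $\{H(v_1)=H(v_2)\}$ contains an analytic arc that starts at $z_-$, runs through $\HH$, and ends at $z_c$ if $q-p\leq3$ and at $z_+$ if $q-p\geq4$. Let $\mathcal A$ be the union of this arc, including its endpoints, and its mirror image. Put
$$\Sigma=\mathcal A\quad\text{if }p=0,\qquad\Sigma=\mathcal A\cup[z_-,0]\quad\text{if }p\geq1.$$
For all $\vec a\in(\C\setminus\Z_{<0})^p$ and $\vec b\in\C^q$, the following holds as $N\to\infty$ along $\mathcal N^q$.
\begin{itemize}
\item[i)] Formula \eqref{strong} holds locally uniformly on $\C\setminus\Sigma$.
\item[ii)] Every neighbourhood of $\Sigma$ eventually contains all zeros of $Q_{\vec n}$.
\item[iii)] The asymptotic zero distribution $\mu$ of $Q_{\vec n}$ exists, is symmetric under conjugation, has no atoms and has support $\Sigma$. It is given by
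$$d\mu=\frac{|v_1(z)-v_2(z)|}{2\pi|z|}\,|dz|\ \text{ on }\mathcal A\cap\HH,\qquad d\mu=\frac{\Im v_2(z)}{\pi|z|}\,dz\ \text{ on }(z_-,0),$$
with $v_2$ as in Lemma \ref{neg} on the segment.
\end{itemize}
The curve $\mathcal A$ is closed if and only if $q-p\geq4$ or $(p,q)=(0,3)$.
\end{thm}
\begin{proof}
Let $\mathcal A_0$ be the set of $z\in\Hb\setminus\mathcal E$ for which $J(z)$ has two elements. We first find its real points. On the negative axis, $V$ is continuous. It equals $H(v_2)$ near $0$ by Lemma \ref{origin}, and $H(v_1)$ near $-\infty$ by Corollary \ref{zeros}. Lemma \ref{neg} then gives
\begin{equation}\label{switch}
J(z)=\{v_1\}\ \text{ for }z<z_-,\qquad J(z)=\{v_2\}\ \text{ for }z_-<z<0.
\end{equation}
So $V$ is not differentiable at $z_-$, and $z_-\in\mathcal A_0$. By Lemma \ref{pos}, the only other real point of $\mathcal A_0$ is $z_+$, which is present if $d\geq4$.

Next we use Proposition \ref{local} iii) and \eqref{grad}. Near a point at which $J$ has one element, $V$ is harmonic in $\HH$, so there are no points of $\mathcal A_0$ nearby. Near a point of $\mathcal A_0$ we have $V=\max\{H(v_1),H(v_2)\}$, so $\mathcal A_0$ coincides there with the regular analytic arc $H(v_1)=H(v_2)$. At $z_\pm$ this arc is transversal to $\R$, because $\Re v_1\neq\Re v_2$. Thus $\mathcal A_0$ is a one-dimensional manifold, closed in $\Hb\setminus\mathcal E$, whose boundary consists of its real points. It is bounded by Corollary \ref{zeros} and stays away from $0$ by Lemma \ref{origin}. Hence it is compact if $d\geq4$, and for $d\leq3$ every non-compact end of a component tends to $z_c$.

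A component without boundary points would therefore give a Jordan curve in $\HH\cup\{z_c\}$. The function $|H(v_1)-H(v_2)|$ does not depend on the order of the saddles. It is subharmonic inside this curve, continuous up to it, and zero on it. So it would vanish inside, which contradicts \eqref{grad}. Every component thus has a boundary point. It follows that $\mathcal A_0$ is a single arc, from $z_-$ to $z_c$ if $d\leq3$ and from $z_-$ to $z_+$ if $d\geq4$. By Lemma \ref{crit}, its second endpoint is real exactly when $d\geq4$ or $(p,q)=(0,3)$, and then it is positive.

By \eqref{switch} and Lemma \ref{neg}, the set $J^*(z)$ has two elements on $(z_-,0)$ if $p\geq1$, and one if $p=0$. Hence $K=\Sigma\cup\{0\}$. If $p=0$, then $\sigma=0$ and $u$ extends analytically to the origin with $u(0)=0$. So $\Psi_{\vec n}(u(z))$ is analytic and non-zero near $0$, and \eqref{strong} extends there by the maximum principle. Now i) and ii) follow from Corollary \ref{zeros}.

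Finally, $\mu=\frac1{2\pi}\Delta V$ has no atoms because $V$ is locally bounded. Along each open arc of $\Sigma$, we have $V=\max\{H(v),H(\tilde v)\}$ for two distinct solutions $v,\tilde v$. By \eqref{grad}, the normal derivative jumps by $|v-\tilde v|/|z|>0$. On the segment $\tilde v=\bar v$, which completes the proof of iii).
\end{proof}

The endpoints are algebraic numbers and can be read off from \eqref{uc}:
$$\begin{array}{c|cccc}
(p,q)&(0,1)&(1,2)&(0,2)&(0,3)\\ \hline
z_c&i/2&(-7+i\sqrt{15})/12&(6+2i\sqrt3)/9&27/16
\end{array}$$
The first case is the known arc for the Bessel polynomials \cite{SV,BSV}. For every $p<q$, a positive proportion of the zeros stays away from the real line. If $p\geq1$, another positive proportion accumulates on a real segment, a feature that the Bessel polynomials do not have.

\section{Varying parameters}

We now allow each parameter to grow at its own linear rate. Consider
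$$Q_N(z;\vec A,\vec B)={}_{q+1}F_p\left(\begin{array}{c}-N,\ \vec B\\ \vec A\end{array};-N^{p-q}z\right),$$
where it is always understood that no component of $\vec A$ lies in $\Z_{\leq0}$. Zero distributions are taken on the Riemann sphere, with $N-\deg Q_N$ zeros at $\infty$. We fix slopes $\vec\alpha\in\R^p$ and $\vec\beta\in\R^q$ with
\begin{equation}\label{nondeg}
\{0,\alpha_1,\dots,\alpha_p\}\cap\{-1,\beta_1,\dots,\beta_q\}=\emptyset.
\end{equation}
The equation $R(u)=z$ and the function $H$ are now replaced by
\begin{gather}
u\prod_{i=1}^p(u+\alpha_i)=z(1-u)\prod_{j=1}^q(u+\beta_j),\label{alg}\\
H(u)=\sum_{j=1}^q\beta_j\log|u+\beta_j|-\sum_{i=1}^p\alpha_i\log|u+\alpha_i|-\log|1-u|-d\Re u.\nonumber
\end{gather}
By \eqref{nondeg}, for $z\neq0$ no root of \eqref{alg} equals $1$, $-\alpha_i$ or $-\beta_j$. Let $\mathcal G$ be the open set of $z\neq0$ for which \eqref{alg} has roots $u_0,\dots,u_r$ with $H(u_0)<\dots<H(u_r)$. Formula \eqref{grad} still holds. So, apart from finitely many points, the complement of $\mathcal G$ is locally a finite union of analytic arcs.

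We need the following form of Poincar\'e's argument \cite{Poincare}, in which $\|\cdot\|$ is the maximum norm or the associated operator norm.

\begin{lem}\label{Poin}
Let $0<|\ell_0|<\dots<|\ell_r|$ and $Z_{N+1}=(\operatorname{diag}(\ell_0,\dots,\ell_r)+E_N)Z_N$, with $\|E_N\|\leq\varepsilon_N\to0$ and $Z_N\neq0$. Let $k_N$ be the index of a component of $Z_N$ of largest modulus. Then
\begin{equation}\label{ratio}
|\ell_{k_N}|-\varepsilon_N\leq\frac{\|Z_{N+1}\|}{\|Z_N\|}\leq|\ell_{k_{N+1}}|+\varepsilon_N.
\end{equation}
The sequence $k_N$ is non-decreasing from an index on that depends only on the $\ell_k$ and $\varepsilon_N$. If $k$ is its limit, then $\|Z_N\|^{1/N}\to|\ell_k|$.
\end{lem}
\begin{proof}
The inequalities follow by looking at the components $k_N$ and $k_{N+1}$ of $Z_{N+1}$. They force $k_{N+1}\geq k_N$ once $2\varepsilon_N$ is smaller than all gaps $|\ell_{k+1}|-|\ell_k|$.
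\end{proof}

\begin{thm}\label{Var}
Suppose that $\vec\alpha\in\R^p$ and $\vec\beta\in\R^q$ satisfy \eqref{nondeg}.
\begin{itemize}
\item[i)] Let $\vec a\in\C^p$ and $\vec b\in\C^q$. If $\vec A_N\in\vec a+\Z^p$ and $\vec B_N\in\vec b+\Z^q$ satisfy $\vec A_N/N\to\vec\alpha$ and $\vec B_N/N\to\vec\beta$, then $Q_N(z;\vec A_N,\vec B_N)$ has an asymptotic zero distribution. It depends only on $\vec a,\vec b,\vec\alpha,\vec\beta$.
\item[ii)] There is a measure, depending only on $\vec\alpha,\vec\beta$, that is the asymptotic zero distribution of $Q_N(z;N\vec\alpha+\vec a,N\vec\beta+\vec b)$ for almost every $(\vec a,\vec b)\in\R^{p+q}$.
\end{itemize}
In both cases the support of the limit is disjoint from $\mathcal G$.
\end{thm}
\begin{proof}
Write $\vec c=(\vec a,\vec b)$ and $\vec\lambda=(\vec\alpha,\vec\beta)$. We begin with sequences of the form
\begin{equation}\label{special}
(\vec A_N,\vec B_N)=\vec c+\lfloor\vec t_N\rfloor,\qquad \vec t_N\in\R^{p+q},\quad\vec t_{N+1}-\vec t_N\to\vec\lambda.
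\end{equation}
Integer parts $\lfloor\cdot\rfloor$ and fractional parts $\{\cdot\}$ are taken componentwise.

Fix $z\in\mathcal G$ and put $D=N^{-1}z\,\partial_z$. Let $F={}_{q+1}F_p(-n,\vec B;\vec A;-N^{p-q}z)$, with $(n,\vec A,\vec B)$ at bounded distance from $(N,\vec A_N,\vec B_N)$. Comparing coefficients gives
$$D\prod_{i=1}^p\Big(D+\frac{A_i-1}N\Big)F=z\Big(\frac nN-D\Big)\prod_{j=1}^q\Big(D+\frac{B_j}N\Big)F.$$
So $Y=(F,DF,\dots,D^rF)^T$ satisfies $DY=(M+o(1))Y$ near $z$, where $M$ is the companion matrix of \eqref{alg}. In particular, $Y(z)\neq0$ for large $N$. We also have the contiguous relations
\begin{gather*}
\Big(D+\frac{B_j}N\Big)F=\frac{B_j}N\,F|_{B_j\to B_j+1},\qquad\Big(D+\frac{A_i}N\Big)F|_{A_i\to A_i+1}=\frac{A_i}N\,F,\\
\Big(\frac nN-D\Big)F=\frac nN\,F|_{n\to n-1}.
\end{gather*}
Up to non-zero constants, raising $B_j$, $A_i$ or $n$ by one therefore multiplies $Y$ by a matrix that tends to $M+\beta_j$, $(M+\alpha_i)^{-1}$ or $(1-M)^{-1}$. Changing the scale from $N$ to $N+1$ shifts $\log z$ by $-d\log(1+1/N)$. By the differential equation, this multiplies $Y$ by $e^{-dM}+o(1)$.

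Let $Y_N$ be the vector that belongs to $Q_N=Q_N(z;\vec A_N,\vec B_N)$. A bounded number of these steps leads from $Y_N$ to $Y_{N+1}$. Fix logarithms of the eigenvalues of $M+\alpha_i$ and $M+\beta_j$, and put
$$Z_N=\kappa_N\prod_{i=1}^p(M+\alpha_i)^{-\{t_{N,i}\}}\prod_{j=1}^q(M+\beta_j)^{\{t_{N,p+j}\}}\,Y_N,$$
where $\kappa_N\neq0$ absorbs the constants in the contiguous relations and does not depend on $z$. By \eqref{special},
\begin{equation}\label{rec}
Z_{N+1}=\Big(e^{-dM}(1-M)^{-1}\prod_{i=1}^p(M+\alpha_i)^{-\alpha_i}\prod_{j=1}^q(M+\beta_j)^{\beta_j}+o(1)\Big)Z_N.
\end{equation}
In an eigenbasis of $M$, the limiting matrix is diagonal with entries of modulus $e^{H(u_k)}$. By Lemma \ref{Poin},
\begin{equation}\label{growth}
U(z):=\lim_{N\to\infty}\frac1N\log\|\kappa_NY_N(z)\|\in\{H(u_0),\dots,H(u_r)\}.
\end{equation}

We next show that \eqref{growth}, for almost every $z$, implies convergence of the zero counting measures $\mu_N$. By the Borel--Cantelli lemma, almost every $z$ is at distance at least $N^{-2}$ from the zeros of $Q_N$ for all large $N$. Then $|Q_N^{(k)}(z)|\leq N^{3k}|Q_N(z)|$, so $N^{-1}\log|\kappa_NQ_N|\to U$ almost everywhere. For certain constants $C_N$,
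$$\frac1N\log|\kappa_NQ_N(z)|=C_N+\int\log\frac{|z-w|}{\sqrt{1+|w|^2}}\,d\mu_N(w).$$
If $\mu_N\to\mu$ along a subsequence, the integrals converge in $L^1_{\rm loc}(\C)$, and hence $C_N$ converges. So $\mu=\frac1{2\pi}\Delta U$ on $\C$. This determines the probability measure $\mu$, and the whole sequence converges. As a potential, $U$ lies in $W^{1,1}_{\rm loc}$. On a disk in $\mathcal G$ it can therefore not jump between the pairwise distinct harmonic functions $H(u_k)$. So it equals one of them, and $\mu(\mathcal G)=0$.
\smallbreak

For i), take two weak limits of subsequences, possibly from two different sequences of parameters as in the statement. Choose indices $N_m$ with $N_{m+1}\geq2N_m$ alternately from the two subsequences. Let $\vec t_{N_m}$ be the corresponding parameter vector minus $\vec c$, and interpolate linearly. The slopes tend to $\vec\lambda$, and no component of $\vec A_N$ enters $\Z_{\leq0}$. We obtain a sequence of the form \eqref{special}, so the two limits agree.
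\smallbreak

For ii), take $\vec t_N=N\vec\lambda$ and let $\vec c$ range over $\C^{p+q}$. We multiply $F$ by $\Gamma(\vec B)\Gamma(\vec A)^{-1}\prod_j\sin\pi b_j$. Then $F$ is entire in $\vec c$, and the constants in the contiguous relations no longer depend on $\vec c$. So $Z_N(\vec c)$ is entire. The error in \eqref{rec} is now $\BO(1/N)$, locally uniformly in $\vec c$.

Fix $z\in\mathcal G$. Among all $\vec c$ for which $Z_N(\vec c)$ is not eventually zero, choose $\vec c_0$ with the largest limiting index $k$ in Lemma \ref{Poin}. On any polydisk containing $\vec c_0$ we have $k_N\leq k$ from a fixed index on. Hence \eqref{ratio} gives a constant $C$ such that, for large $N$, the plurisubharmonic function
$$\varphi_N=\log\|Z_N\|-NH(u_k)-C\log N$$
is non-positive on the polydisk and satisfies $\varphi_N(\vec c_0)\geq-2C\log N$.

Let an open disk contain a point $w$ and a compact real interval $S$. By the Riesz representation and Harnack's inequality, there is a constant $C'$ with $\int_S\varphi^2\leq C'\varphi(w)^2$ for every subharmonic $\varphi\leq0$ on this disk. Applying this to one variable at a time, we find $\int\varphi_N^2=\BO(\log^2N)$ over any compact real cube in the polydisk. Therefore $\sum_NN^{-2}\varphi_N(\vec c+\{N\vec\lambda\})^2$ is integrable over any given real cube, provided the polydisk is large enough. It follows that
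$$\frac1N\log\|Z_N(\vec c+\{N\vec\lambda\})\|\to H(u_k)\quad\text{for almost every }\vec c\in\R^{p+q}.$$
The vector on the left belongs to the parameters $\vec c+N\vec\lambda$, and the limit does not depend on $\vec c$. By Fubini's theorem, for almost every $\vec c$ we have \eqref{growth} for almost every $z$, with the same function $U$. This proves ii).
\end{proof}

Neither hypothesis in i) can simply be omitted. For the Laguerre polynomials ${}_1F_1(-N;A_N;Nx)$ with $A_N/N\to\alpha\in(-1,0)$, Kuijlaars and McLaughlin \cite{KM} showed that different values of $\lim\operatorname{dist}(A_N,\Z)^{1/N}$ give different asymptotic zero distributions. Alternating between two such sequences shows that convergence of the slopes alone is not enough. As for \eqref{nondeg}, the zeros of ${}_2F_1(-N,N+1;N+2;x)$ fill out a loop of the lemniscate $|x(1-x)|=1/4$ by \cite{DD}, whereas ${}_2F_1(-N,N+1;N+1;x)=(1-x)^N$.

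Unlike Theorems \ref{JL} and \ref{Bessel}, Theorem \ref{Var} does not say which root of \eqref{alg} is selected at a given point. For general slopes we leave this question open, as well as the case of non-real slopes.

\end{document}
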